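\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb E}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\fM}{\mathfrak M}
\newcommand{\mbar}{\overline{\mathcal M}}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ev}{ev}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Characteristic numbers of elliptic space curves via tangent lines of rational curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Nguyen's theorem that effective recursions compute all
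characteristic numbers of elliptic curves in $\PP^r$. The count of elliptic
curves differs from the Gromov--Witten invariant by one Chern number of the
space of tangent lines to rational curves, and one quadratic recursion computes
this number for every $r$.
\end{abstract}
\maketitle

\section{Introduction}

Fix linear subspaces and hyperplanes in general position in $\PP^r$. The number
of curves of given degree and genus that meet the former and touch the latter is
called a characteristic number. Pandharipande \cite{P} computed these numbers in
genus zero. In genus one, Vakil treated plane curves \cite{V2} and incidence
conditions in $\PP^r$ \cite{V1}, and outlined a way to add tangencies \cite{V3}.
Nguyen \cite[Theorems 4.3 and 5.2]{N} proved that \emph{effective recursions
compute the characteristic numbers of elliptic curves for every $r\ge2$, every
degree and every constraint}. We give a new proof of this result
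(Theorem~\ref{main}).

The proof in \cite{N} applies Getzler's relation to the main component of the
space of stable maps. Its boundary terms count rational curves with a node, with
a cusp, or with two components meeting twice. These counts occupy two further
papers \cite{N1,N2}, whose formulas are explicit for $r\le5$. One can instead
compute on the Vakil--Zinger desingularization \cite{VZ,BNR}, or use Zinger's
comparison of standard and reduced invariants \cite{Z1}. The proofs of that
comparison rest on gluing analysis \cite{Z2} or on the desingularization
\cite{LO}.

Our approach uses none of these results. We apply Getzler's relation to the
virtual class and then remove the maps that contract the elliptic curve. Every
point of the normal cone over such a map determines a line through the image of
the contracted curve, and a residue calculation puts this line in the span of
the tangents to the rational branches. A dimension count then leaves only the
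maps with one branch. Their contribution is a Chern number of the normal bundle
of a rational curve. The same calculation gives the recursion for that number
and the count of curves with fixed $j$-invariant. Apart from standard
intersection theory, our inputs are the virtual class with its splitting axiom
\cite{B,BF}, Getzler's relation \cite{G}, the genus zero incidence numbers
\cite{KM}, and one divisor relation from \cite{P}.

Several ingredients have earlier sources. The local equation in
Lemma~\ref{local} is due to Zinger and to Hu and Li \cite{HL}; we include a short
proof. The virtual class is split along components of the cone in
\cite{CL,CM,LO}. Theorem~\ref{compare}(a) computes the same difference as
Zinger's formula, and he observed in \cite{Z1} that a single stratum accounts for
it when there are no descendants. Its case $r=2$ is in \cite{GKP}. The cases
$m\le2$ of Proposition~\ref{flags} are, in other notation, in \cite[\S4]{N1}.
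Propositions~\ref{virtual} and \ref{tangency} follow Getzler and Vakil
respectively. What we believe to be new is the passage to tangent lines in the
comparison, which removes the need for a desingularization, and the recursion
for all $m$.

Section~2 fixes notation, and Section~3 solves Getzler's equation. Section~4
contains the main argument and yields the incidence-only numbers. Section~5 adds
tangency conditions, and Section~6 works out some examples.

\section{Definitions and notation}

\subsection{The spaces of maps and of tangent lines}
We work over $\CC$, with rational coefficients. Let $X=\PP^r$, $r\ge2$, with
hyperplane class $h$. For a degree $d\ge1$ put $e=(r+1)d$. Let
$\M_d=\mbar_{1,0}(r,d)$, and let $\E_d\subset\M_d$ be the closure of the locus of
maps with smooth source. It has dimension $e$, and is empty for $d=1$. Let $\fM$
be the stack of prestable curves of genus one, $\HH$ the Hodge line bundle and
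$\lambda=c_1(\HH)$. The class $12\lambda$ is the pullback of a point of the
$j$-line, so $\lambda^2=0$.

A \emph{flag} is a point $x\in X$ with a line $\ell\subset T_xX$. On the variety
of flags put $\xi=-c_1(\ell)$ and $Q=T_X/\ell$, so that
\begin{equation}\label{chern}
c_n(Q)=\sum_{m=0}^n\binom{r+1}{n-m}h^{n-m}\xi^m .
\end{equation}
A map in $\mbar_{0,1}(r,d)$ with nonzero derivative at the marked point $p$
determines a flag, its tangent line at $p$. Let $\G_d^\circ$ be the open set of
such maps, and $\G_d$ the closure of the graph of this rational map. It has
dimension $e+r-2$.

\subsection{The constraints}
For a family of stable maps with universal curve $\pi$ and relative dualizing
class $\omega$, put
\[
I_a=\pi_*(h^a),\qquad T=\pi_*\bigl(h(h+\omega)\bigr).
\]
Thus $I_1=d$, and $I_a=0$ for $a=0$ or $a>r$. Both classes are compatible with
forgetting marked points. If every curve in the family has a chosen node, mapping
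to $x$, then normalizing it does not change $I_a$, while
\begin{equation}\label{glue}
T=T_{\mathrm{normalization}}+2h(x).
\end{equation}
A contracted component of genus $g$ in the normalization contributes
$(2g-2)h(x)$ to $T$.

We use four kinds of \emph{conditions}, each given by a linear space. The class
$I_a$ represents meeting a subspace of codimension $a$. The class $T$ represents
tangency to a hyperplane $H$: a linear form and its differential vanish at some
point, that is, $f^{-1}(H)$ is not $d$ reduced points. If the family carries a
flag, $h$ represents $x\in H$, and $\sigma=\xi+2h$ represents the condition that
the projective line along $\ell$ meet a subspace of codimension two.

\begin{lemma}\label{general}
In a family of dimension $n$, general conditions of total codimension $c$ hold on
a locus of dimension at most $n-c$.
\end{lemma}

\begin{proof}
Fix a member of the family. The linear spaces for which it satisfies a condition
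have codimension at least that of the condition; for tangency this is Bertini's
theorem. Now count the dimension of the incidence correspondence.
\end{proof}

A product of these classes is supported where the conditions hold. It is built
from Gysin maps, which commute with restriction to open sets. Its integral over a
proper family can therefore be computed on any open set containing that locus. In
particular, proper families that agree on dense open sets give the same integrals.

As in \cite{N}, a constraint is a tuple $\Delta=(\Delta(0),\dots,\Delta(r))$. Put
$[\Delta]=T^{\Delta(0)}\prod_{a\ge1}I_a^{\Delta(a)}$. If this has codimension $e$,
the characteristic number is
\[
\#(\E_d,\Delta)=\int_{\E_d}[\Delta].
\]
Indeed, by Lemma~\ref{general} only finitely many maps satisfy the constraint,
and all have smooth source. For a general map, the hyperplanes with contact of
order at least three have codimension at least two, so all tangencies are simple.
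The equations are then transverse when the linear spaces vary, and hence for
general linear spaces. Each map counts with weight $1/|\mathrm{Aut}|$, once for
each choice of the points at which the conditions hold. For $d=2$ the maps are
double covers of lines.

\subsection{The generating series}
Put $\Theta=\exp(sT+\sum_{a=0}^rt_aI_a)$. With sums over $d\ge1$, define
\begin{gather*}
E=\sum\int_{\E_d}\Theta,\qquad J=12\sum\int_{\E_d}\lambda\Theta,\qquad
V=\sum\int_{[\M_d]^{\vir}}\Theta,\qquad R=\sum\int_{\mbar_{0,0}(r,d)}\Theta,\\
\gamma_m=\sum\ev_*\bigl(\xi^me^{2sh}\Theta\cap[\G_d]\bigr),\qquad
N_n=\sum\int_{\G_d}c_n(Q)\,e^{2sh}\Theta .
\end{gather*}
The series $E$ records the characteristic numbers, and $J$ those with a fixed
general $j$-invariant. The series $\gamma_m$ has coefficients in $H^*(X)$, and by
\eqref{chern}
\begin{equation}\label{N}
N_n=\sum_{m=0}^n\binom{r+1}{n-m}\int_Xh^{n-m}\gamma_m .
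\end{equation}
In each series the part of degree $d$ is $e^{dt_1}$ times a polynomial in
$s,t_2,\dots,t_r$.

Write $\partial_a=\partial/\partial t_a$, with $\partial_a=0$ for $a>r$. A prime
denotes $\partial_1$, which multiplies by the degree. For
$\alpha=\sum\alpha_ah^a$ put $\partial_\alpha=\sum\alpha_a\partial_a$ and
$\operatorname{div}\alpha=\sum\partial_a\alpha_a$. Thus $\partial_\alpha$ adds a
point to the curve and inserts the class $\alpha$ there. For instance,
\begin{equation}\label{gamma0}
\gamma_0=e^{2sh}\sum_a(\partial_aR)\,h^{r-a}.
\end{equation}

\section{Getzler's relation and the virtual numbers}

In this section $s=0$. Adding the invariants of degree zero gives the usual
potentials
\[
F=\frac16\int_X\Bigl(\sum t_ah^a\Bigr)^3+R,\qquad
\Phi=-\frac1{24}\binom{r+1}2t_1+V .
\]
Let subscripts denote derivatives, put $\bar\mu=r-\mu$, and sum over
$0\le\mu,\nu\le r$. Getzler's relation \cite{G}, in the form
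\cite[(6.1)]{DZ}, says that for every $u\in H^*(X)$
\begin{multline*}
3F_{uu\mu}F_{uu\nu}\Phi_{\bar\mu\bar\nu}
-4F_{uu\mu}F_{u\bar\mu\nu}\Phi_{u\bar\nu}
-F_{uu\mu}F_{uu\bar\mu\nu}\Phi_{\bar\nu}
+2F_{uuu\mu}F_{u\bar\mu\nu}\Phi_{\bar\nu}\\
+\tfrac16F_{uuu\mu}F_{u\bar\mu\nu\bar\nu}
+\tfrac1{24}F_{uuuu\mu}F_{\bar\mu\nu\bar\nu}
-\tfrac14F_{uu\mu\nu}F_{uu\bar\mu\bar\nu}=0 .
\end{multline*}
Let $V_d$ be the degree $d$ part of $V$. In degree $d$ it enters only through the
first two terms, with $F$ replaced by its cubic part. So the equation reads
\begin{equation}\label{getzler}
3\,\partial_{u^2}\partial_{u^2}V_d-4\,\partial_{u^3}\partial_uV_d=P_d(u,u,u,u),
\end{equation}
where the symmetric four-linear form $P_d$ is explicit in $R$ and
$V_1,\dots,V_{d-1}$. We solve it as in \cite[\S3]{G} and \cite[\S6]{W}.

\begin{proposition}\label{virtual}
Fix $n\ge4$. Put $g_i=\partial_i\partial_{n-i}V_d$ and
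$p_i=P_d(h^{i-1},h^{n-i-1},h,h)$. Then $g_0=0$, $g_1=d\,\partial_{n-1}V_d$, and
\[
(n-1)g_2=2(n-2)g_1+\sum_{i=1}^{n-1}p_i,\qquad
g_{i+1}=2g_i-g_{i-1}+g_2-2g_1-p_i\quad(0<i<n).
\]
These recursions determine $V$ from $R$ at $s=0$.
\end{proposition}

\begin{proof}
Polarizing \eqref{getzler} at $(h^{i-1},h^{n-i-1},h,h)$ gives the second
equation. Summing it over $i$, with $g_n=g_0=0$ and $g_{n-1}=g_1$, gives the
first. So every $g_i$ is a multiple of $g_1$ plus known terms. This reduces an
invariant with at least two factors $I_a$, $a\ge2$, to one with fewer such
factors. An invariant with at most one such factor is zero, because $r-1<e$.
\end{proof}

\section{Incidence-only characteristic numbers via tangent lines}

\subsection{Maps that contract the core}
Let $f\colon C\to X$ be a point of $\M_d$, or of $\mbar_{0,1}(r,d)$. The
\emph{core} of $C$ is its smallest subcurve of genus one in the first case, and
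the component containing $p$ in the second. Each separating node cuts off a
rational \emph{tail} from the core. We call $f$ a \emph{ghost} if it contracts
the core.

For a ghost, let $x$ be the image of the core, and remove the largest connected
contracted subcurve containing the core. What remains is $k\ge1$ rational trees,
the \emph{branches}. The $i$-th branch is attached at a point $n_i$ of a
noncontracted component $Y_i$. Let $v_i\in T_xX$ be the image of a nonzero tangent
vector to $Y_i$ at $n_i$. A one-pointed rational map that is not a ghost is
regarded as a single branch, with $n_1=p$. In both situations we call $f$
\emph{regular} if $v_1,\dots,v_k$ are linearly independent, and \emph{irregular}
otherwise.

Let $Z\subset\M_d$ be the reduced locus of ghosts. Since $T_X$ is a quotient of
$\OO(1)^{r+1}$, the group $H^1(f^*T_X)$ is unchanged by restriction to the core.
It vanishes off $Z$, so $Z$ is closed and $\M_d\setminus Z$ is smooth over $\fM$.
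On $Z$, the global vector fields of $X$ identify it with the fibre of the vector
bundle $\HH^\vee\otimes x^*T_X$.

\begin{lemma}\label{dimension}
The $k$-tuples of branches of total degree $d$ form a family of dimension at most
$e+r-2k$. The irregular ones have dimension at most $e-k-1$. The regular ones,
together with a line $\ell\subset\langle v_1,\dots,v_k\rangle$, have dimension at
most $e+r-k-1$.
\end{lemma}

\begin{proof}
For fixed $x$, a branch of degree $d_i$ has $(r+1)d_i-2$ parameters. This gives
the first and third bounds. On a branch $H^1(f^*T_X(-2n_i))=0$, because
$f^*\OO(1)(-2n_i)$ has degree at least $-1$ on $Y_i$ and at least $0$ on the other
components. Hence $(v_1,\dots,v_k)$ varies submersively in $(T_xX)^k$, where
linear dependence has codimension at least $r-k+1$.
\end{proof}

Whether a ghost satisfies a condition depends only on its branches and the flag.
So Lemma~\ref{general} applies with these dimensions, whatever the moduli of the
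contracted curve. In particular:
\begin{equation}\label{exclude}
\text{\emph{general conditions $I_a,T,h$ of total codimension $\ge e-1$ exclude
all irregular maps.}}
\end{equation}

We next describe the moduli space near $f$. Choose affine coordinates
$y=(y_1,\dots,y_r)$ on $X$ whose hyperplane at infinity pulls back to $d$ distinct
smooth unmarked points $p_1,\dots,p_d$. Let $B$ be the base of a versal
deformation of $C$ with these additional markings. Let $z_j$ be a local equation
of $p_j$, and $\tau_\nu$ the parameter on $B$ that smooths the node $\nu$. A map
near $f$ is given by a point of $B$ and a $\CC^r$-valued function $y$ with simple
poles at the $p_j$. Up to a constant, $y$ is determined by its polar parts
$a_j/z_j$, which range over the smooth space $A=B\times(\CC^r)^d$.

Let $\eta$ generate the line bundle $\pi_*\omega$ in genus one, and
$\pi_*\omega(2p)$ in genus zero. Put
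\[
\rho=\sum_j\Res_{p_j}(a_j\eta/z_j)\colon A\longrightarrow\CC^r .
\]
In genus one, Serre duality shows over any base that $y$ exists exactly when
$\rho=0$. So $\{\rho=0\}\times\CC^r$ is a chart for $\M_d$ in the smooth topology.
In genus zero $y$ always exists, and by the residue theorem $\rho$ is a unit times
its derivative at $p$.

For a separating node $\nu$, let $\Gamma_\nu$ be the divisor swept out by its tail
over $\{\tau_\nu=0\}$. As a section of $\omega$ or $\omega(2p)$, the form $\eta$
vanishes only on tails. On a general fibre of $\Gamma_\nu$, both $\omega$ and
$\OO(\Gamma_\nu)$ have degree $-1$. Therefore
\begin{equation}\label{eta}
(\eta)=\sum_\nu\Gamma_\nu .
\end{equation}

\begin{lemma}\label{local}
Let $f$ be a ghost, and let $\zeta_i$ be the product of the $\tau_\nu$ over the
nodes between the core and $Y_i$. Near $f$ we have
\[
\rho=\zeta_1w_1+\dots+\zeta_kw_k,\qquad w_i(f)=c_iv_i,\quad c_i\ne0,
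\]
with $w_i$ holomorphic. If $f$ is regular, it follows that
\begin{itemize}
\item[(a)] $\{\rho=0\}$ is the scheme $\{\zeta_1=\dots=\zeta_k=0\}$ near $f$;
\item[(b)] along any arc through $f$, the leading coefficient of $\rho$ lies in
$\langle v_1,\dots,v_k\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The divisor of $\tau_\nu$ on the universal curve is $\Gamma_\nu$ plus the divisor
swept out by the other side of $\nu$. By \eqref{eta}, $\eta/\zeta_i$ is therefore
holomorphic on the $i$-th branch away from $n_i$, and vanishes on its components
other than $Y_i$. As a section of $\omega|_{Y_i}$ it has a simple pole at $n_i$
and simple zeros at the other nodes. So it restricts to a differential on $Y_i$
whose only pole is a double pole at $n_i$. Put
$w_i=\sum\Res_{p_j}(a_j\eta/z_j\zeta_i)$, summed over the $p_j$ on the $i$-th
branch. The residue theorem on $Y_i$ gives $w_i(f)=-\Res_{n_i}(y\eta/\zeta_i)$,
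which is a nonzero constant times $v_i$.

If $f$ is regular, the $w_i$ are part of a frame of $\CC^r$ near $f$. This gives
(a) and (b).
\end{proof}

By (a), all maps near a regular ghost have singular source. So every ghost in
$\E_d$ is irregular (compare \cite[Proposition 4.2]{N}).

\subsection{The contribution of the ghosts}

\begin{theorem}\label{compare}
For every $r\ge2$,
\[
\text{\rm(a)}\quad E=V+\tfrac1{24}N_{r-2},\qquad\qquad
\text{\rm(b)}\quad 2J=\operatorname{div}\gamma_0-N_{r-1}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: splitting the cone.} Represent $R\pi_*f^*T_X$ by a map
$W_0\to W_1$ of vector bundles on $\M_d$. The virtual class is the intersection of
the zero section of $W_1$ with a $W_0$-invariant cone of pure dimension
$e+\operatorname{rk}W_1$ \cite{B,BF}. Off $Z$ the cone is all of $W_1$, and the
closure of this part contributes $[\E_d]$. Every other component lies over $Z$,
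and is the preimage of a cone in the cokernel $\HH^\vee\otimes x^*T_X$. Let $K$ be
the cycle of these cones, with their multiplicities. It has dimension $e+r$.

The contracted part of a ghost with $k$ branches has at most $k$ moduli, so
$\dim Z<e+r$ by Lemma~\ref{dimension}. Hence no component of $K$ lies in the zero
section. A point of $\PP(K)$ is a ghost with a flag $(x,\ell)$, and the universal
quotient bundle is $\HH^\vee\otimes Q$. By \cite[Examples 4.1.2 and 4.1.8]{F},
$K$ meets the zero section in the pushforward of
$c_{r-1}(\HH^\vee\otimes Q)\cap[\PP(K)]$. As $\lambda^2=0$, we obtain on $\M_d$
\begin{equation}\label{split}
[\M_d]^{\vir}=[\E_d]+\bigl(c_{r-1}(Q)-\lambda c_{r-2}(Q)\bigr)\cap[\PP(K)].
\end{equation}

\emph{Step 2: over a regular ghost $f$, every line $\ell$ in $\PP(K)$ lies in
$\langle v_1,\dots,v_k\rangle$.} Every point of a normal cone is the leading term
of the equations along an arc. So a point of $K$ over $f$ is the obstruction to
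extending some deformation of $f$ over $\CC[\varepsilon]/\varepsilon^m$ to a given
deformation of its source over $\CC[\varepsilon]/\varepsilon^{m+1}$ (see
\cite[Theorem 4.5 and Proposition 4.7]{BF}). These data come from an arc in $A$
along which $\rho\equiv\varepsilon^mo$ modulo $\varepsilon^{m+1}$, for some
$o\in\CC^r$.

Extend $y$ locally on the curve, with the polar parts prescribed by the arc. The
local extensions differ by $\varepsilon^m$ times a cocycle. By Serre duality its
class in $H^1(\OO_C)\otimes\CC^r$ is $\pm o$. Read as a cocycle of translation
vector fields, it is also the obstruction to extending $f$. The claim now follows
from Lemma~\ref{local}(b).

\emph{Step 3: integration.} Let $[\Delta]$ have codimension at least $e-1$, and
let $\beta$ be a monomial in $h$ and $\sigma$. Impose the corresponding general
conditions on $\PP(K)$. By \eqref{exclude} only regular ghosts remain. By Step 2
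and Lemma~\ref{dimension}, their branches and flags vary in dimension at most
$e+r-k-1$. So if $\beta[\Delta]$ has codimension $e+r-1$, nothing remains and
\begin{equation}\label{zero}
\int_{\PP(K)}\beta[\Delta]=0 .
\end{equation}

If it has codimension $e+r-2$, only regular ghosts with $k=1$ remain. By
Lemma~\ref{local}(a) these form an open substack
$\mbar_{1,1}\times\G_d^\circ$ of $\M_d$, cut out in the chart by a single node
parameter $\tau$. It is smooth over the smooth divisor $\{\tau=0\}$ of $\fM$, so
the cone is reduced there. By Step 2 and its dimension, $K$ is there the line
bundle $\HH^\vee\otimes\langle v_1\rangle$. Hence $\PP(K)$ agrees with
$\mbar_{1,1}\times\G_d$ on an open set that contains the locus cut out in either
space. On this product $T$ becomes $T+2h$ by \eqref{glue}, and
$\int_{\mbar_{1,1}}\lambda=1/24$. Thus
\begin{equation}\label{one}
\int_{\PP(K)}\lambda\beta[\Delta]
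=\frac1{24}\int_{\G_d}\beta\,(T+2h)^{\Delta(0)}\prod_aI_a^{\Delta(a)} .
\end{equation}

The Chern classes of $Q$ are polynomials in $h$ and $\sigma$. Integrating $\Theta$
against \eqref{split} and using \eqref{zero} and \eqref{one} gives
$V=E-N_{r-2}/24$, which is (a). Integrating $\lambda\Theta$ gives
\[
\sum_d\int_{[\M_d]^{\vir}}\lambda\Theta=\frac J{12}+\frac{N_{r-1}}{24}.
\]
The class $12\lambda$ is the divisor of curves with a nonseparating node. By the
splitting axiom \cite{B}, $24\lambda\cap[\M_d]^{\vir}$ is therefore the
pushforward of $\sum_a\ev_1^*h^{r-a}\ev_2^*h^a$ from $\mbar_{0,2}(r,d)$. By
\eqref{glue} and \eqref{gamma0}, the left side is
$\operatorname{div}\gamma_0/24$. This proves (b).
\end{proof}

\subsection{The recursion for tangent lines}
The space $\G_d$ is the blow-up of $\mbar_{0,1}(r,d)$ along the zero scheme of the
derivative at $p$. If $\Xi$ is the exceptional divisor and $\psi$ is the cotangent
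class at $p$, then $\xi=\psi-\Xi$. Let $D_b$ be the boundary divisor where the
component without $p$ has degree $b$. We use the relation \cite[Lemma 2.2.2]{P}
\begin{equation}\label{psi}
d^2\psi=I_2-2dh+\sum_{0<b<d}b^2D_b .
\end{equation}

\begin{proposition}\label{flags}
For $0\le m\le r-2$,
\[
\gamma_{m+1}''=\partial_2\gamma_m-2h\gamma_m'+\partial_{\gamma_0''}\gamma_m
-\sum_{i+j=m-1}\gamma_i'\gamma_j' .
\]
\end{proposition}

\begin{proof}
We multiply \eqref{psi} on $\G_d$ by classes $\xi^mh^a[\Delta]$ of codimension
$e+r-3$. Each is a combination of products of conditions with at most $r-2$
factors $\sigma$. The other factors have codimension at least $e-1$, so they
exclude irregular maps. Over a regular ghost, $\ell$ lies in
$\langle v_1,\dots,v_k\rangle$ by Lemma~\ref{local}(b). So Lemma~\ref{dimension}
excludes $k\ge3$, and we may work over the open set of regular maps with $k\le2$.

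There the derivative vanishes only where $p$ lies on a contracted bridge between
two branches, of degrees $d_1$ and $d_2$. By Lemma~\ref{local}, its zero scheme is
the transverse intersection $\{\tau_1=\tau_2=0\}$ of a sheet of $D_{d_1}$ with a
sheet of $D_{d_2}$. The exceptional divisor $\Xi_{d_1,d_2}$ over it is the bundle
of lines in $\langle v_1,v_2\rangle$. Write $\widetilde D_b$ for the strict
transform of $D_b$. Since $d_1^2+d_2^2-d^2=-2d_1d_2$, we get
\[
d^2\xi=I_2-2dh+\sum_bb^2\widetilde D_b-2\sum_{\{d_1,d_2\}}d_1d_2\,\Xi_{d_1,d_2}.
\]
Multiply by $\xi^me^{2sh}\Theta$ and push forward to $X$. The left side and the
first two terms on the right give the corresponding terms of the statement.

The divisor $\widetilde D_b$ is birational to the fibre product over $X$ of
$\mbar_{0,1}(r,b)$ and the universal curve over $\G_{d-b}$. By \eqref{glue}, these
divisors contribute $\partial_{\gamma_0''}\gamma_m$.

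Finally, $2\sum d_1d_2\,\Xi_{d_1,d_2}$ is birationally the sum over ordered pairs
of $d_1d_2$ times the bundle $\PP(\ell_1\oplus\ell_2)$ over
$\G_{d_1}\times_X\G_{d_2}$. This bundle carries a flag except where
$\ell_1=\ell_2$. That locus in the base has dimension $e-3$, because the variety
of flags is homogeneous, so the conditions avoid it. Along the bundle $\xi^m$
pushes forward to $\sum_{i+j=m-1}\xi_1^i\xi_2^j$. By \eqref{glue},
$T+2h=(T_1+2h)+(T_2+2h)$ there, so $e^{2sh}\Theta$ is the product of the same
classes on the two factors. This gives the last term.
\end{proof}

At $s=0$, Propositions~\ref{virtual} and \ref{flags} and
Theorem~\ref{compare}(a) compute all incidence-only numbers.

\begin{remark}
These three statements replace the formula of \cite[Theorem 4.3]{N}. We do not
need that formula, but it also follows from our lemmas. The conditions imposed in
it have codimension $e-2$, so by Lemma~\ref{dimension} the ghosts of $\E_d$ that
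satisfy them have $k=1$. Near such a ghost $\rho=\tau w$, where $w$ is linear in
the $a_j$ with a unit among its coefficients. So $\E_d=\{w=0\}$ is smooth over
$\fM$ there, as it is off $Z$. After four points are marked, each stratum in
Getzler's relation therefore pulls back to the reduced sum of the strata of maps
with the same dual graph. By Lemma~\ref{general}, those on which a contracted
component has moduli contribute nothing. Each of the others contributes the number
of its maps that satisfy the conditions, and these numbers are the terms of the
formula. (In the printed version, the first $\mathcal{NR}$ sum should have
coefficient $-1/6$ and range $d_1+d_n=d$, the symbol $\mathcal S$ stands for the
cuspidal family, and the $\Delta_1$ term should be omitted when $i=2$.)
\end{remark}

\section{Characteristic numbers with tangency conditions}

The second equation below is \cite[Theorem 5.2]{N}, written for generating series.

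\begin{proposition}\label{tangency}
We have
\[
\partial_sR=\int_Xe^{-2sh}(h^2\gamma_0+h\gamma_1),\qquad
\partial_sE=\partial_2E+\tfrac1{12}J'+\partial_{\gamma_0'}E .
\]
\end{proposition}

\begin{proof}
On the universal curve $\mbar_{0,1}(r,d)$ we have $\omega=\psi$, and $\Xi$ pushes
forward to zero. So the first equation is the definition of $T$.

For the second, every ghost in $\E_d$ is irregular. By \eqref{exclude}, a
constraint of codimension $e-1$ therefore confines us to $\M_d\setminus Z$. This
open set is smooth over $\fM$, so \eqref{eta} gives
$\omega=\lambda+\sum\Gamma_\nu$ on its universal curve. Hence
\[
T=I_2+d\lambda+\sum_bb\,D_b
\]
there, where $D_b$ now denotes the divisor of maps with a rational tail of degree
$b$. It is birational to the fibre product over $X$ of $\mbar_{0,1}(r,b)$ and the
universal curve over $\E_{d-b}$. Multiply by $\Theta$, integrate, and use
\eqref{glue}.
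\end{proof}

\begin{theorem}\label{main}
For every $r\ge2$, $d\ge1$ and constraint $\Delta$, the characteristic number
$\#(\E_d,\Delta)$ is computed from the genus zero incidence numbers by finitely
many applications of Propositions~\ref{virtual}, \ref{flags}, \ref{tangency} and
Theorem~\ref{compare}. So are the characteristic numbers with a fixed general
$j$-invariant.
\end{theorem}

\begin{proof}
The recursion of \cite{KM} gives $R$ at $s=0$. Suppose $R$ is known modulo $s^b$.
Then \eqref{gamma0} gives $\gamma_0$ modulo $s^b$. Proposition~\ref{flags} gives
$\gamma_1,\dots,\gamma_{r-1}$ in turn to the same order, since its left side in
degree $d$ is $d^2\gamma_{m+1}$. Proposition~\ref{tangency} then gives $R$ modulo
$s^{b+1}$. So $R$ and $\gamma_0,\dots,\gamma_{r-1}$ are known, and \eqref{N} gives
$N_{r-2}$ and $N_{r-1}$.

Theorem~\ref{compare}(b) now gives $J$. Proposition~\ref{virtual} and
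Theorem~\ref{compare}(a) give $E$ at $s=0$, and Proposition~\ref{tangency} gives
the higher powers of $s$ one at a time. The computation in degree $d$ involves
only degrees at most $d$, and in each degree it deals with polynomials. So it is
finite.
\end{proof}

\section{Numerical examples}

\begin{example}
Let $r=3$ and $s=0$. On a rational curve of degree $d$, the class
$c_1(Q)=4h+\xi$ has degree $4d-2$. So Theorem~\ref{compare}(a) says
$E_d=V_d+\frac{2d-1}{12}R_d$, the formula announced in \cite{G}.
\end{example}

\begin{example}
We count the elliptic cubics in $\PP^3$ that meet $11$ lines and touch a plane.
There are $n=80160$ twisted cubics meeting $12$ lines. There are $n_1=121440$
connected unions of a line and a conic meeting $11$ lines. Write
$\langle\beta\rangle$ for the integral over $\G_3$ of $\beta$ times the
appropriate power of $I_2$. Then $\langle h\rangle=3n$, $\langle h^2\rangle=n$ and
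$\langle\xi\rangle=-2n$. Proposition~\ref{flags} gives
\[
9\langle h\xi\rangle=3n-6n+6n_1,\qquad
9\langle\xi^2\rangle=-2n-6\langle h\xi\rangle-10n_1-4n_1 .
\]
So $\langle h\xi\rangle=54240$ and $\langle\xi^2\rangle=-242880$. By
Theorem~\ref{compare}(b), the number of cubics with fixed $j$-invariant meeting
$11$ lines is
\[
\tfrac12\bigl(6n-6\langle h^2\rangle-4\langle h\xi\rangle-\langle\xi^2\rangle\bigr)=12960 .
\]
There are $1500$ elliptic cubics meeting $12$ lines. Proposition~\ref{tangency}
then gives $1500+\frac3{12}\cdot12960=4740$, in agreement with
\cite[Table 6]{N}.
\end{example}

\begin{example}
Let $r=2$ and $d=2$. Theorem~\ref{compare}(b) and Proposition~\ref{tangency} give
the numbers below. The last row agrees with \cite[Table 1]{N}.
\begin{center}
\begin{tabular}{|l|c|c|c|c|c|c|c|}
\hline
tangent lines & 0&1&2&3&4&5&6\\ \hline
$R$ & 1&2&4&4&2&1&\\ \hline
$J$ & 0&0&0&12&48&75&\\ \hline
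$E$ & 0&0&0&0&2&10&45/2\\ \hline
\end{tabular}

\smallskip
Table 1. Plane curves of degree $2$.
\end{center}
\end{example}

\end{document}
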